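\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}

\newcommand{\Op}{\mathfrak{Op}}
\newcommand{\Mb}{\overline{\mathfrak{M}}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\mfR}{\mathfrak{R}}
\newcommand{\SL}{\mathfrak{sl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Path}{\mathrm{Path}}

\begin{document}

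\title{Irreducibility and monodromy for dormant opers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli stack of dormant $\SL_n$-opers in characteristic $p$ is known to be irreducible for $n=2$ and, by duality, for $n=p-2$. We study the ranks in between. On unpointed curves the stack is reducible, but in large genus one component carries all but an exponentially small part of its degree. The monodromy group of this component has index at most $4$ in the hyperoctahedral group. If the number of simple apparent singularities exceeds a bound depending only on $p$, then the stack is irreducible in every genus and for all radii, its monodromy is alternating or symmetric, and the duality between ranks $n$ and $p-n$ is the only correspondence among these stacks.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper describes how dormant opers are permuted when the underlying curve moves in its moduli space. In every rank, the answer takes the following form:
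\[
\fbox{\textit{large genus, or many simple points}}\ \Longrightarrow\ \fbox{\textit{nearly maximal monodromy}}
\]

\subsection*{0.1}
A dormant $\SL_n$-oper on a pointed curve in characteristic $p>n$ is, up to a twist, a Fuchsian differential operator of order $n$ with a full set of solutions. Its \emph{radius} at a marked point is the set of its exponents, which is an $n$-element subset of $\F_p$ taken up to translation. Let $\Lambda_n$ be the set of radii. For $\vec\lambda\in\Lambda_n^r$, the dormant opers of radii $\vec\lambda$ form a stack $\Op_g(\vec\lambda)$, finite over the stack $\Mb_{g,r}$ of pointed stable curves. For $r=0$ we write $\Op_{n,g}$.

Much of the work on these stacks concerns their degree (cf.\ \cite{JP}, \cite{Jo}, \cite{W2}). Less is known about their global geometry. For $n=2$, Mochizuki proved that they are smooth and irreducible when nonempty \cite[Chap.~II, Theorem 2.8]{Mo}, and Wakabayashi extended the irreducibility to higher level \cite{W3}. Wakabayashi also constructed a duality between ranks $n$ and $p-n$, which transfers Mochizuki's theorem to $n=p-2$ \cite{W1}; see \cite{W4} for types $B$ and $C$. We know of no earlier general result on the irreducible components, or on the monodromy, for hyperbolic curves and $3\le n\le p-3$.

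\subsection*{0.2}
We work over an algebraically closed field $k$ of characteristic $p\ge5$. A \emph{sheet} of a finite cover is a point of its geometric generic fiber. The \emph{monodromy group} is the image of the Galois group in the permutations of the sheets.

Passing to the dual connection gives an involution $u\mapsto u^\vee$ of $\Op_{n,g}$, which commutes with monodromy. The centralizer of a fixed-point-free involution on $2M$ letters is the hyperoctahedral group $W_M=(\Z/2)^M\rtimes\mathfrak S_M$. Its commutator subgroup $W_M'$ has index $4$.

\begin{intthm}\label{A}
Suppose that $3\le n\le p-3$.
\begin{itemize}
\item[(i)] The stack $\Op_{n,g}$ is reducible for every $g\ge2$.
\end{itemize}
There are constants $g_0$, $C$ and $\theta<1$, depending only on $p$, such that the following hold for $g\ge g_0$.
\begin{itemize}
\item[(ii)] There is an irreducible component $\mfP_{n,g}$, generically \'etale over $\Mb_{g,0}$, with
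\[
\deg\mfP_{n,g}\ \ge\ (1-C\theta^g)\deg\Op_{n,g}.
\]
\item[(iii)] The involution acts freely on the sheets of $\mfP_{n,g}$. If $2M_n$ is their number, then the monodromy group lies between $W'_{M_n}$ and $W_{M_n}$.
\item[(iv)] The monodromy group of $\coprod_{3\le n<p/2}\mfP_{n,g}$ contains $\prod_{3\le n<p/2}W'_{M_n}$.
\end{itemize}
\end{intthm}

Assertion (ii) also holds on pointed curves, uniformly in the number of points and in the radii (cf.\ Theorem \ref{principal}).

The small components disappear in the presence of the simplest nontrivial radius
\[
\square:=[\{0,1,\dots,n-2,n\}].
\]
This is the radius at a simple zero of the Wronskian. We call a marked point of radius $\square$ a \emph{simple point}.

\begin{intthm}\label{B}
Let $g,r\ge0$ be arbitrary.
\begin{itemize}
\item[(i)] Let $2\le n\le p-2$, $\vec\lambda\in\Lambda_n^r$ and $N\ge4p^3$. Then $\Op_g(\vec\lambda,\square^N)$ is nonempty, irreducible, and generically \'etale over $\Mb_{g,r+N}$.
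\item[(ii)] There is a constant $N_*$, depending only on $p$, such that for $N\ge N_*$ the monodromy group of
\[
\coprod_{2\le n<p/2}\ \coprod_{\vec\lambda\in\Lambda_n^r}\Op_g(\vec\lambda,\square^N)\longrightarrow\Mb_{g,r+N}
\]
contains the product of the alternating groups on the sheets of the summands.
\end{itemize}
\end{intthm}

By (i), the proportion of $\vec\lambda\in\Lambda_n^r$ for which $\Op_g(\vec\lambda)$ is irreducible tends to $1$ as $r\to\infty$, uniformly in $g$. The duality of \cite{W1} preserves $\square$. So (ii) shows that two of the covers in (i) have irreducible fiber product unless they are equal or dual. In this sense the duality is the only correspondence among them.

We do not classify the small components of $\Op_{n,g}$, and we do not decide whether $\Op_{n,g}$ is connected. The constants have not been optimized.

\subsection*{0.3}
The two theorems are modeled on results for Hurwitz spaces. These are the theorems of Conway--Parker (cf.\ \cite{FV}) and Roberts--Venkatesh \cite{RV} for many branch points, and of Dunfield--Thurston \cite{DT} for large genus. Dormant opers come with no braid group action, so we argue by degeneration.

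The starting point is a dimension count on the projective line, in the spirit of Popa and Roth's work on Quot schemes of large degree \cite{PR}. A fixed supply of simple points can then be used repeatedly on different parts of a stable curve. This is why the bound in Theorem \ref{B} does not depend on $g$ and $r$. On an unpointed curve of large genus, the simple points are supplied by the nodes of a degeneration.

The basic monodromy elements are characteristic $p$ versions of the exchanges on Young tableaux found by Eisenbud and Harris \cite{EH}. Groups generated by such involutions are studied in \cite{Ed}, \cite{CH} and \cite{LR}. In particular, Liao and Rybnikov \cite{LR} obtain alternating or symmetric groups on standard tableaux. We do not use the generic \'etaleness statement \cite[Theorem G]{W2}, nor the classification of finite simple groups.

\section{Preliminaries}

Throughout, $2\le n\le p-2$. Degrees are counted with multiplicity.

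\subsection{}\label{facts}
For $\lambda=[S]\in\Lambda_n$, put $\lambda^\vee=[-S]$ and $\lambda^\star=[-(\F_p\setminus S)]\in\Lambda_{p-n}$. Put $\one=[\{0,\dots,n-1\}]$. One has $\square^\star=\square$, and $\square^\vee\ne\square$ if $3\le n\le p-3$. We use the following facts.

\begin{itemize}
\item[(F1)] The radii of a dormant $\SL_n$-oper lie in $\Lambda_n$, and $\Op_g(\vec\lambda)\to\Mb_{g,r}$ is finite (\cite[Theorem C]{W2}, \cite[\S6.2]{W1}).
\item[(F2)] The pull-back of $\Op_g(\vec\lambda)$ by a clutching morphism $\prod_v\Mb_{g_v,r_v}\to\Mb_{g,r}$ is the disjoint union of the products $\prod_v\Op_{g_v}(\vec\lambda_v)$. The union is over all ways of giving radii $\mu$, $\mu^\vee$ to the two branches of each node \cite[Chap.~7]{W2}.
\item[(F3)] Dualizing the connection gives an isomorphism $\Op_g(\vec\lambda)\cong\Op_g(\vec\lambda^\vee)$ over $\Mb_{g,r}$ \cite[\S3.5]{W1}.
\end{itemize}

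We also need several opers on one curve. For $\bn=(n_1,\dots,n_m)$, a radius of rank $\bn$ is an element of $\prod_j\Lambda_{n_j}$. In this case $\Op_g(\vec\lambda)$ denotes the fiber product over $\Mb_{g,r}$ of the $m$ corresponding stacks. Facts (F1)--(F3) persist. We write $\square_j$ for the radius with $\square$ in place $j$ and $\one$ elsewhere. Unless $\bn$ is mentioned, $m=1$.

\subsection{}\label{flatsec}
Let $X/S$ be a pointed stable curve, $\cT$ its logarithmic tangent sheaf, and $\cD$ its sheaf of logarithmic crystalline differential operators. For a line bundle $\cB$, let $\cP$ be the quotient of $\cD\otimes\cB$ by the $p$-curvature relations \cite[\S3.7]{W1}. It has a filtration with quotients $\cT^j\otimes\cB$, $0\le j<p$.

Consider the horizontal quotients $\cP\to\cF$ such that $\cD^{<n}\otimes\cB\to\cF$ is an isomorphism. They form a locally closed subscheme $Q$ of a Quot scheme. They are exactly the dormant $\mathrm{GL}_n$-opers with generating line bundle $\cB$ (cf.\ \cite[\S4.1]{W1}).

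Suppose that $\det(\cD^{<n}\otimes\cB)$ has a connection $\nabla_0$ with zero $p$-curvature; this holds if $\cB$ is a suitable power of $\cT$. Projectivization then identifies the quotients with determinant $\nabla_0$ with the dormant $\SL_n$-opers \cite[\S6.2]{W1}. So the scheme of dormant $\SL_n$-opers is a retract of $Q$ over $S$.

\begin{prop}\label{flat}
The morphism $\Op_g(\vec\lambda)\to\Mb_{g,r}$ is flat. The tangent space of a fiber at $\cF=\cP/\cK$ embeds in the space of horizontal maps $\cK\to\cF$.
\end{prop}

\begin{proof}
It suffices to prove both assertions for $Q$, with $S$ \'etale over $\Mb_{g,r}$. The fibers of $Q\to S$ are finite. This follows from (F1), because $\cO$ has only finitely many connections with zero $p$-curvature.

Fix a $k$-point $\cF=\cP/\cK$. Let $\cH$ be the sheaf of horizontal sections of $\cV=\mathcal{H}om(\cK,\cF)$, a coherent sheaf on the Frobenius twist of the curve. \'Etale locally, $\cT$ has a generator $\partial$ with $\partial^{(p)}=\partial$. A connection with zero $p$-curvature is then the same as an $\F_p$-grading, compatible with the grading of $\cO$ by the eigenvalues of $\partial$. Vector bundles locally have homogeneous bases. So the sequence $\cK\to\cP\to\cF$ splits locally, and horizontal quotients lift locally across any small extension of the base. The local lifts form a torsor under $\cH$.

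By the usual obstruction theory, the completed local ring of $Q$ is presented over that of $S$ by $h^0(\cH)$ variables and $h^1(\cH)$ equations. We show that $\chi(\cH)=0$. Since the fibers are finite, the equations then form a regular sequence on the fiber, and flatness follows.

At a marked point or a node, the residue of $\cP$ has each element of $\F_p$ as a simple eigenvalue. Let $E$ be the set of exponents of $\cF$. The exponents of $\cV$ are the $a-b$ with $a\in E$ and $b\notin E$. None is zero, so horizontal sections vanish at the point. Hence $\cH$ is unchanged if we normalize the curve.

We may therefore assume that the curve is smooth and connected, of type $(g',r')$. Put $q=n(p-n)$. The filtration of $\cP$ gives $\deg\cV=pq(2g'-2+r')/2$. By Cartier descent, $F^*\cH\to\cV$ is an isomorphism away from the marked points. Its colength at each of them is
\[
\sum_{a\in E,\ b\notin E}\overline{b-a}=n\binom p2-p\binom n2=\frac{pq}2,
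\]
where the bar denotes the representative in $[0,p-1]$. Thus $\cH$ has rank $q$ and degree $q(g'-1)$, so $\chi(\cH)=0$.
\end{proof}

\subsection{}\label{spec}
Write $\Op=\Op_g(\vec\lambda)$, in any rank $\bn$. An \emph{\'etale point} is a point at which $\Op\to\Mb_{g,r}$ is \'etale. By flatness, it is the same as a reduced point of a fiber. It lies on exactly one irreducible component.

\begin{lemma}\label{down}
Let $Z$ be a union of irreducible components of $\Op$, and let $\Sigma\to\Mb_{g,r}$ be a morphism with $\Sigma$ irreducible. Then $Z_\Sigma$ is, as a set, a union of irreducible components of $\Op_\Sigma$. Each of them surjects onto $\Sigma$.
\end{lemma}

\begin{proof}
By flatness, each component of $Z$ dominates the normal stack $\Mb_{g,r}$. Hence the finite morphism $Z\to\Mb_{g,r}$ is universally open.
\end{proof}

Let $\Omega$ be the set of sheets of $\Op$, and $\Gamma$ its monodromy group. Let $\Sigma\to\Mb_{g,r}$ be a morphism with $\Sigma$ integral, and $s$ a geometric generic point of $\Sigma$. Strict henselization at $s$ gives a surjective specialization map $\Omega\to\Op_s$. The number of sheets specializing to a point is at most the length of $\Op_s$ there. The decomposition group gives a subgroup $\Gamma_\Sigma\subseteq\Gamma$ that is compatible with specialization and induces the monodromy group of $\Op_\Sigma/\Sigma$.

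A $\Gamma$-invariant relation on $\Omega$ corresponds to a union $\mfR$ of irreducible components of $\Op\times_{\Mb_{g,r}}\Op$. If $\Op_s$ is reduced, specialization identifies $\Omega$ with $\Op_s$, and the relation with $\mfR_s$.

\section{Dormant opers on the projective line}

In this section we compute the few three-pointed and four-pointed stacks that are needed later.

\subsection{}\label{scalar}
Let $L$ be a monic differential operator of order $n$ over $k(x)$ with a full set of solutions. Its polynomial solutions form a direct summand of rank $n$ of the $k[x^p]$-module $k[x]$. A basis $y=(y_1,\dots,y_n)$ stays independent modulo $(x-z)^p$, for each $z\in k$. So the orders of vanishing at $z$ in its $k$-span form an $n$-element set $S_z\subseteq[0,p-1]$. This is the set of exponents of $L$ at $z$.

For a set $S$ of $n$ integers, put $\|S\|=\sum_{s\in S}s-\binom n2$. By the Vandermonde formula, the Wronskian $W(y)$ vanishes at $z$ to order $\|S_z\|$. Hence $L=W(y,\cdot)/W(y)$ is regular at $z$ if and only if $S_z=\{0,\dots,n-1\}$.

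If $\sum\deg y_i$ is minimal, the degrees $d=\{d_1<\dots<d_n\}$ are distinct modulo $p$. We call such a basis \emph{reduced}. The radius at $\infty$ is then $[d]^\vee$, and
\begin{equation}\label{fuchs}
\|d\|=\deg W(y)=\sum_{z\in k}\|S_z\|.
\end{equation}

Fix $n$-element sets $S_i\subseteq[0,p-1]$. By \S\ref{flatsec}, dormant $\SL_n$-opers on $(\mathbb P^1;z_1,\dots,z_{r-1},\infty)$ with radius $[S_i]$ at $z_i$ correspond to the operators $L$ with exponents $S_i$ at $z_i$ and no other finite singularity. In particular, a marked point of radius $\one$ is just a regular point.

\subsection{}
Write $\deg(\lambda,\mu,\nu)$ for the degree of $\Op_0(\lambda,\mu,\nu)$. We identify $\{s_1<\dots<s_n\}\subseteq[0,p-1]$ with the partition $(s_n-n+1,\dots,s_2-1,s_1)$.

\begin{lemma}\label{LRone}
Let $S_0,S_1,T\subseteq[0,p-1]$ have Littlewood--Richardson coefficient $c^T_{S_0S_1}=1$. Then $\deg([S_0],[S_1],[T]^\vee)=1$.
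\end{lemma}

\begin{proof}
Let $V$ be the space of polynomials of degree $<p$. On $U\in\mathrm{Gr}(n,V)$ impose three Schubert conditions: orders at least $S_0$ at $0$, orders at least $S_1$ at $1$, and degrees at most $T$. Since $\|T\|=\|S_0\|+\|S_1\|$, the Wronskian shows that all three hold with equality, and that $W(U)$ has no further zero. So the intersection misses the ample divisor $W(U)(2)=0$, and it is finite. Its degree is $1$. It therefore consists of one point $U$, at which the three Schubert cells meet transversally.

The space $U$ defines an oper with the given radii. Conversely, let $d$ be the degrees of a reduced basis for such an oper. Then $[d]=[T]$, and $\|d\|=\|T\|$ by \eqref{fuchs}. Since $p\nmid n$, the sets $d$ and $T$ agree modulo $p$. Having the same sum, they are equal. Thus the basis spans $U$.

It remains to see that this point is reduced. Take $\cB^\vee=\cO((p-1)\infty)$ in \S\ref{flatsec}. For $z\in\{0,1,\infty\}$ and $j\ge0$, the sheaf of horizontal maps $\cP\to\cO(-jz)$ is $F_*\cB^\vee(-jz)$. Since $\cK\to\cP\to\cF$ splits locally, this sheaf surjects onto the corresponding sheaf for $\cK$. For $j=0$, the sheaves attached to $\cF$, $\cP$, $\cK$ are the trivial bundles with fibers $U$, $V$, $V/U$.

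A horizontal map $\cK\to\cF$ is therefore determined by the linear map $\phi\colon U\to V/U$ that it induces. If $y\in U$ vanishes to order at least $j$ at $z$, then so does some representative of $\phi(y)$. Thus $\phi$ is tangent to the three Schubert cells, and $\phi=0$. Now apply Proposition \ref{flat}.
\end{proof}

A \emph{step} from $S\subseteq\F_p$ replaces an element $a\in S$ with $a+1\notin S$ by $a+1$. Different steps from $S$ give different radii, because the resulting sets have the same sum. We write $\mu\to\nu$ if $\nu$ arises from $\mu$ by a step. Assertion (ii) below is a special case of the hypergeometric situation studied in \cite{MW}.

\begin{prop}\label{three}\leavevmode
\begin{itemize}
\item[(i)] $\deg(\mu,\one,\nu^\vee)$ is $1$ if $\mu=\nu$, and $0$ otherwise.
\item[(ii)] $\deg(\mu,\square,\nu^\vee)$ is $1$ if $\mu\to\nu$, and $0$ otherwise.
\item[(iii)] For all $\lambda,\mu$, there is a $\nu$ with $\deg(\lambda,\mu,\nu)=1$.
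\end{itemize}
\end{prop}

\begin{proof}
Take a reduced basis for an oper as in (i) or (ii). If two members have the same order at $0$, subtract a multiple of the one of lower degree from the other. Repeating this, we make the orders at $0$ distinct. By \eqref{fuchs}, the sum $\sum_i(\deg y_i-\mathrm{ord}_0\,y_i)$ is then $0$ in case (i) and $1$ in case (ii). This proves the vanishing assertions. The others follow from Lemma \ref{LRone} and Pieri's rule, after translating so that the step is not from $p-1$ to $0$.

For (iii), put $f_S(x)=\#(S\cap[0,x))-nx/p$ for integers $0\le x\le p$. Translating $S$ rotates this function, up to a constant. So we may write $\lambda=[S_0]$ and $\mu=[T]^\vee$ with $f_{S_0}\ge0\ge f_T$. Then the partition $S_0$ is contained in $T$. Fill each column of $T/S_0$ with $1,2,\dots$, and let $S_1$ be the weight of this tableau. Then $c^T_{S_0S_1}=1$, and we take $\nu=[S_1]$.
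\end{proof}

\subsection{}
Place four marked points at $0,x_1,x_2,\infty$, and put $t=x_1/x_2$.

\begin{prop}\label{four}
Let $\mu=[S]$. Let $a,b\in S$ be distinct, with $a+1,b+1\notin S$, and let $\nu$ be the result of both steps. Put $c=b-a$. Then $\Op_0(\mu,\square,\square,\nu^\vee)$ is irreducible of degree $2$, with function field $k(t)(\sqrt{f_c})$, where
\[
f_c=(t-1)^2+4t/c^2.
\]
\end{prop}

\begin{proof}
The degree is $2$ by flatness, (F2) and Proposition \ref{three}. Consider the polynomials $x^a(x-u)$, $x^b(x-v)$ and $x^s$ for $s\in S\setminus\{a,b\}$. Different pairs $(u,v)$ give different operators. Put $R(z)=\prod_{s\in S\setminus\{a,b\}}(z-s)$ and
\[
\alpha=\frac{c+1}{c}\,\frac{R(a)}{R(a+1)}\,u,\qquad\beta=\frac{c-1}{c}\,\frac{R(b)}{R(b+1)}\,v.
\]
By the Vandermonde formula, the Wronskian is a monomial times
\[
x^2-(\alpha+\beta)x+\alpha\beta/(1-c^{-2}).
\]
So we must solve $\alpha+\beta=x_1+x_2$ and $\alpha\beta=(1-c^{-2})x_1x_2$. The discriminant is $x_2^2f_c(t)$. Since $c\ne0,\pm1$, the polynomial $f_c$ has distinct roots.
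\end{proof}

\section{Paths and exchanges}

Here we describe the monodromy that comes from a row of simple points, and we estimate degrees.

\subsection{}\label{poset}
Let $\Path_\ell(\mu,\nu)$ be the set of \emph{paths} $\mu=\kappa_0\to\dots\to\kappa_\ell=\nu$. Lift a path to subsets of $\F_p$, and let its $i$-th step go from $a_i$ to $a_i+1$. The \emph{word} $(a_1,\dots,a_\ell)$ is defined up to translation. Put $c_i=a_{i+1}-a_i$. Applying $\star$ to a path $T$ gives a path $T^\star$, whose word is the negative of that of $T$.

We use the standard description of such paths by a numerical semigroup. Order $\Z$ by declaring $h\preceq h'$ if $h'-h\in n\mathbb N+(p-n)\mathbb N$. The elements covering $h$ are $h+n$ and $h+p-n$. The elements incomparable with $h$ form the grid
\begin{equation}\label{grid}
h+ni-(p-n)j,\qquad 0<i<p-n,\quad 0<j<n.
\end{equation}
They are at distance less than $w:=(n-1)(p-n-1)<p^2/4$ from $h$.

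An \emph{ideal} is a nonempty subset $I\subset\Z$ that is bounded above and closed downward for $\preceq$. Its \emph{volume} is $v=\#(I\cap\Z_{>0})-\#(\Z_{\le0}\setminus I)$. Since $I$ contains $(-\infty,\max I-w]$, we have
\begin{equation}\label{width}
(-\infty,v-w]\subseteq I\subseteq(-\infty,v+w].
\end{equation}

List the preimage in $\Z$ of $S\subseteq\F_p$ as an increasing sequence $(s_j)_{j\in\Z}$. Then $\{nx-pj\mid j\in\Z,\ x<s_j\}$ is an ideal, and every ideal comes from exactly one such sequence. Translating or reindexing the sequence translates the ideal by $n$ or by $p$. So $\Lambda_n$ is the set of ideals up to translation, and each radius has exactly one ideal of each volume. A step from $a$ to $a+1$ adds to the ideal one element, congruent to $na$ modulo $p$.

Let $I$ and $I'$ be the ideals of $\mu$ and $\nu$ of volumes $0$ and $\ell$. Then $\Path_\ell(\mu,\nu)$ is nonempty if and only if $I\subseteq I'$. In that case it is the set of linear extensions of the poset $P=I'\setminus I$. By \eqref{width},
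\begin{equation}\label{nonempty}
\Path_\ell(\mu,\nu)\ne\emptyset\quad\text{for all }\mu,\nu\text{ if }\ell\ge p^2/2.
\end{equation}
By \eqref{grid}, the elements in positions $i$ and $i+1$ are incomparable if and only if $c_i\ne\pm1$.

\subsection{}
Let $1\le i<\ell$ and $c\in\F_p\setminus\{0,\pm1\}$. The \emph{exchange} $\sigma_{i,c}$ acts on all paths of length $\ell$. It interchanges steps $i$ and $i+1$ if $c_i=\pm c$, and fixes the path otherwise. The product $\sigma_i=\prod_{\pm c}\sigma_{i,c}$ is the Bender--Knuth involution. The $\sigma_i$ act transitively on the linear extensions of any finite poset.

A \emph{chain of length $\ell$} in a stable curve is a row of $\ell$ three-pointed lines, each carrying one simple point. Its two ends may be nodes or further marked points. By (F2) and Proposition \ref{three}, the dormant opers on a chain form a reduced scheme, whose points are the paths of length $\ell$.

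\begin{prop}\label{exchange}
Let $s$ be a stable curve containing a chain of length $\ell$. Consider finitely many of the stacks $\Op_g(\vec\lambda)$, all \'etale over $s$. Let an exchange act on their fibers over $s$ by changing the path on the chain and nothing else. This permutation lies in the monodromy group of the family obtained by smoothing the chain.

In particular, $\Op_0(\mu,\square^\ell,\nu^\vee)$ is generically \'etale, and it is irreducible if nonempty.
\end{prop}

\begin{proof}
Smooth the $i$-th node of the chain. This gives a family over $\Mb_{0,4}$. By Proposition \ref{four}, the pull-back of our stacks is generically a union of sections and of double covers $\sqrt{f_c}$. Each double cover joins two paths interchanged by $\sigma_{i,c}$. For distinct values of $c^2$, the polynomials $f_c$ are squarefree and coprime. So their square roots can be changed independently.
\end{proof}

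\subsection{}
We need two combinatorial facts. In both, $\ell\ge4p^2$.

\begin{lemma}\label{separate}
Let $T,T'$ be paths of length $\ell$, possibly of different ranks, with $T'\ne T$ and $T'\ne T^\star$. Then there is a product $\gamma$ of exchanges such that some exchange fixes exactly one of $\gamma T$ and $\gamma T'$.
\end{lemma}

\begin{proof}
Suppose not. Then $c_i(\gamma T)=\pm c_i(\gamma T')$ for all $\gamma$ and $i$. Write $c_i$, $c_i'$ for the values on $T$, $T'$. We claim that the sign $c_i'/c_i$ does not depend on $i$.

If it changes between $i$ and $i+1$, then $c_i+c_{i+1}\ne\pm(c'_i+c'_{i+1})$. If $c_i\ne\pm1$, then $\sigma_i$ makes these two sums into differences of adjacent letters, which is a contradiction. The same holds for $\sigma_{i+1}$ if $c_{i+1}\ne\pm1$. In the remaining case one of the two sums is $0$, so one word has $a_i=a_{i+2}$. This is impossible, since both $a-1$ and $a+1$ must occur between two occurrences of $a$. The claim follows.

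So the word of $T'$ is that of $T$ or that of $T^\star$. By \eqref{width}, every letter occurs in it. It therefore determines the initial subset: $a$ belongs to this subset if and only if the letter $a$ first occurs before $a-1$ does. Hence $T'=T$ or $T'=T^\star$.
\end{proof}

\begin{lemma}\label{spread}
Let $\sim$ be an equivalence relation on $\Path_\ell(\mu,\nu)$ that is invariant under exchanges. If $T\sim\sigma T\ne T$ for some path $T$ and some exchange $\sigma$, then all paths are equivalent.
\end{lemma}

\begin{proof}
Call an incomparable pair $\{a,b\}\subseteq P$ \emph{good} if any two linear extensions that differ by interchanging adjacent $a$ and $b$ are equivalent. It suffices to show that all pairs are good.

First, one such equivalence makes $\{a,b\}$ good. Indeed, these pairs of linear extensions correspond to the linear extensions of the poset obtained by identifying $a$ and $b$. An adjacent interchange there is realized by one $\sigma_i$, or by a product of two if it involves the identified element. So some pair is good.

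Next, suppose that $a,a',b\in P$, that $a'$ covers $a$, and that both are incomparable with $b$. The set $\{a,a',b\}$ is convex. So there are linear extensions $T_1,T_2,T_3$ that differ only in positions $i,i+1,i+2$, where they read $baa'$, $aba'$, $aa'b$. Applying $\sigma_{i+1}$ and then $\sigma_i$, we get
\[
T_1\sim T_2\iff T_1\sim T_3\iff T_2\sim T_3.
\]
Thus $\{a,b\}$ is good if and only if $\{a',b\}$ is good.

It remains to connect all incomparable pairs by such moves. Call the elements of $[p^2,\ell-p^2]$ \emph{central}. For central $h$, the grid \eqref{grid} lies in $P$, so all pairs containing $h$ are connected. Since $h$ and $h+1$ are incomparable, all pairs containing a central element are connected.

Any other pair lies entirely below or entirely above the central interval. The grid has at least two points, because $p\ge5$. So the difference $b-a$ can be changed by one of $\pm n$, $\pm(p-n)$ with the pair staying incomparable. This change can be made by raising one member, or else by lowering the other. By \eqref{width}, repeated moves toward the center stay in $P$, and they eventually reach a central element.
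\end{proof}

\subsection{}\label{growth}
For $\lambda=[\{s_1<\dots<s_n\}]$ with $0\le s_i<p$, put
\[
d(\lambda)=\prod_{i<j}\frac{\sin(\pi(s_j-s_i)/p)}{\sin(\pi(j-i)/p)}.
\]
This is the usual quantum dimension, and $d(\lambda^\vee)=d(\lambda)$. In rank $\bn$, let $d(\lambda)$ be the product over the $m$ entries. Put $\Delta=\sum_\mu d(\mu)^2$, the sum being over all radii of the given rank.

\begin{prop}\label{degree}
In any rank $\bn$,
\[
\deg\Op_g(\vec\lambda)\le\Delta^g\prod_id(\lambda_i).
\]
There are constants $\epsilon>0$ and $g_1$, depending only on $p$ and $\bn$, such that the degree is at least $\epsilon$ times this bound if $g\ge g_1$. For $m=1$, this lower bound also holds if there are at least $p^2$ simple points.
\end{prop}

\begin{proof}
Degrees multiply in fiber products, so we may assume $m=1$. Let $A_\lambda$ be the matrix $(\deg(\mu,\lambda,\nu^\vee))_{\mu,\nu}$, and put $H=\sum_\mu A_\mu A_{\mu^\vee}$. By flatness, (F2) and Proposition \ref{three} (i), these matrices commute, and
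\[
\deg\Op_g(\vec\lambda)=(A_{\lambda_1}\cdots A_{\lambda_r}H^g)_{\one,\one}.
\]

By \eqref{nonempty}, the matrix $A_\square^{p^2}$ is positive. By (F3), $H\ge A_\square A_\square^{t}$ entrywise. Two ideals of the same volume are joined by alternately adding and removing an element. Since $H$ has positive diagonal, some power $H^{g_1}$ is positive.

Up to a constant, $d(\lambda)$ equals $\det(\zeta_a^{s_j})_{a,j}$, where $\zeta_a=\exp(\pi\sqrt{-1}\,(2a-n-1)/p)$. Raising one $s_j$ by $1$ and summing over $j$ multiplies this determinant by $\sum_a\zeta_a$. The forbidden steps contribute $0$. So $d$ is a positive eigenvector of $A_\square$. By the Perron--Frobenius theorem, it is an eigenvector of each $A_\lambda$. The row indexed by $\one$ shows that the eigenvalue is $d(\lambda)$.

For a nonnegative matrix $Y$ we have $Y_{\one,\one}\le(Yd)_\one$, which gives the upper bound. If $Y'$ is a positive integer matrix, then $(YY')_{\one,\one}\ge(Yd)_\one/\max d$. Taking $Y'=H^{g_1}$ or $Y'=A_\square^{p^2}$ gives the lower bounds.
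\end{proof}

The first of the following facts is known (cf.\ \cite{Ga}).

\begin{lemma}\label{qdim}\leavevmode
\begin{itemize}
\item[(i)] The minimum of $d$ on $\Lambda_n\setminus\{\one\}$ is greater than $1$, and it is attained exactly at $\square$ and $\square^\vee$.
\item[(ii)] The value $\Delta_n$ of $\Delta$ in rank $n$ is strictly increasing for $n\le(p-1)/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The $n$ cyclic gaps $s_{j+1}-s_j-1$ range over the lattice points of a simplex, whose vertices represent $\one$. On it, $\log d$ is strictly concave. A minimizer has two nonzero gaps. Moving one unit between them, in one of the two directions, decreases $d$, and so must lead to a vertex. Hence the minimizer is $[\{0,\dots,n\}\setminus\{j\}]$ with $0<j<n$. The value of $d$ there is $\prod_{i=1}^j\sin(\pi(n+1-i)/p)/\sin(\pi i/p)$. This is symmetric under $j\mapsto n-j$. It is strictly increasing for $0\le j\le n/2$, because $n+1<p$.

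(ii) Let $\zeta=\exp(2\pi\sqrt{-1}/p)$. The Cauchy--Binet formula gives
\[
\Delta_n=p^{n-1}\prod_{0\le i<j<n}|\zeta^i-\zeta^j|^{-2},\qquad\text{so}\qquad\frac{\Delta_{n+1}}{\Delta_n}=\frac{p}{\prod_{j=1}^n|1-\zeta^j|^2}.
\]
The last denominator is log-convex in $n$ on $[0,(p-1)/2]$, with values $1$ and $p$ at the ends. So it is less than $p$ for $n<(p-1)/2$.
\end{proof}

\section{Irreducibility}

In this section we prove Theorem \ref{B} (i) and Theorem \ref{A} (ii). We do so in any rank $\bn$, because the case $\bn=(n,n)$ is needed for the monodromy.

\subsection{}
Arrange the $r$ marked points and $2g$ auxiliary points in some order. Place them, in this order, along a row of three-pointed lines, and glue the auxiliary points in pairs. We call the result a \emph{standard curve}.

\begin{lemma}\label{standard}
Suppose that the last $mp^2$ points are marked points, with $p^2$ of them of each radius $\square_j$. Then $\Op_g(\vec\lambda)$ has an \'etale point over the standard curve that is determined by its radii at the nodes. In particular, $\Op_g(\vec\lambda)$ is nonempty.
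\end{lemma}

\begin{proof}
Give the auxiliary points radius $\one$. Going along the row, choose the radius at each successive node by Proposition \ref{three} (iii), until the last $mp^2$ points are reached. By \eqref{nonempty}, we can finish with a path ending at $\one$ in each of the $m$ coordinates. Every line then contributes a factor of degree $1$ in (F2).
\end{proof}

\begin{prop}\label{pants}
If $N_1,\dots,N_m\ge2p^3$, then $\Op_0(\lambda_0,\lambda_1,\lambda_\infty,\square_1^{N_1},\dots,\square_m^{N_m})$ is irreducible for all $\lambda_0,\lambda_1,\lambda_\infty$.
\end{prop}

\begin{proof}
By flatness, the part $\Op^\circ$ over smooth curves is dense. Put the first three points at $0,1,\infty$. By \S\ref{scalar}, $\Op^\circ$ is the image of an open subset of a product of $m$ spaces of the same kind with $m=1$. So assume $m=1$, and write $N=N_1$.

\smallskip
\emph{Step 1: $\mathfrak S_N$ is transitive on the irreducible components.}
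Write $\lambda_z=[S_z]$ for $z=0,1$. Record the monic polynomial $f$ vanishing at the simple points, and the polynomials $b_j$ in
\[
L=\partial_x^n+\sum_{j=1}^nb_j\,\big(x(x-1)f\big)^{-j}\,\partial_x^{n-j}.
\]
This maps $\Op^\circ$ to an affine space $\mathbb A$, and the nonempty fibers are the $\mathfrak S_N$-orbits. The image of each component has dimension $N$.

By \eqref{fuchs}, the degrees $d$ of a reduced basis satisfy $[d]=\lambda_\infty^\vee$ and $\|d\|=N+\|S_0\|+\|S_1\|$. For each of the finitely many such $d$, let $Y_d$ be the variety of triples $(y,F_0,F_1)$ of the following kind. The $y_i$ are polynomials with $\deg y_i\le d_i$. Each $F_z$ is a complete flag in $k^n$. For $v$ in its member of codimension $j-1$, the order of $\sum v_iy_i$ at $z$ is at least the $j$-th smallest element of $S_z$.

For fixed flags, these are $\|S_0\|+\|S_1\|+2\binom n2<p^2$ linear conditions on $y$ modulo $x^p(x-1)^p$. They are independent if $d_1\ge2p$. Thus
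\[
\dim Y_d\le N+\tbinom n2+n+\delta(d),
\]
where $\delta(d)=0$ if $d_1\ge2p$, and $\delta(d)=p^2$ otherwise. In the first case $Y_d$ is a vector bundle over a product of flag varieties, so it is irreducible.

Let $Y_d'\subseteq Y_d$ be the open subset where $W(y)$ has $N$ distinct roots outside $\{0,1\}$. Forming the operator maps $Y'_d$ to $\mathbb A$, and these images cover the image of $\Op^\circ$. Consider the invertible lower triangular matrices $(g_{ij})$ over $k[x^p]$ with $\deg g_{ij}\le d_i-d_j$. They act freely on $Y_d'$ and preserve the operator. They form a group of dimension $\binom n2+n+e(d)$, where
\[
e(d)=\sum_{i>j}\lfloor(d_i-d_j)/p\rfloor.
\]
So the image of $Y'_d$ has dimension at most $N+\delta(d)-e(d)$.

If $d_1<2p$, then $e(d)>N/p-3n\ge p^2$. Hence dimension $N$ is possible only if $d_1\ge2p$ and $d_n-d_1<p$. By \S\ref{poset}, at most one such $d$ has the prescribed radius and sum. Therefore the images of all components of $\Op^\circ$ have the same closure in $\mathbb A$. This proves Step 1.

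\smallskip
\emph{Step 2: the stabilizer of a component is $\mathfrak S_N$.}
For $a=p^2$ and $a=p^2+1$, consider the boundary piece
\[
\Op_0(\lambda_1,\square^a,\one)\times\Op_0(\one,\lambda_0,\lambda_\infty,\square^{N-a}).
\]
Both factors are nonempty and irreducible, by \eqref{nonempty} and Proposition \ref{exchange}; in the second, the point of radius $\one$ is a regular point. Both are generically \'etale by Proposition \ref{three} (i) and (ii). So the piece lies in a unique component. The stabilizer of this component contains the maximal subgroup $\mathfrak S_a\times\mathfrak S_{N-a}$.

If there were more than one component, their number would be $\binom Na$ by Step 1. This cannot hold for both values of $a$.
\end{proof}

\subsection{}
From now on, put $N_0=4p^3$. The case $m=1$ of the next result is Theorem \ref{B} (i).

\begin{thm}\label{irred}
If each $\square_j$ occurs at least $N_0$ times in $\vec\lambda$, then $\Op_g(\vec\lambda)$ is nonempty, irreducible and generically \'etale.
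\end{thm}

\begin{proof}
Let $J$ be a list containing $2p^3$ copies of each $\square_j$. By Lemma \ref{standard}, a stack whose radii include $J$ is nonempty, and it is generically \'etale if it is irreducible.

We first show, by induction on $r\ge3$, that $\Op_0(\lambda_1,\dots,\lambda_r,J)$ is irreducible. The case $r=3$ is Proposition \ref{pants}. For $r\ge4$, choose $\nu$ with $\deg(\lambda_1,\lambda_2,\nu^\vee)=1$. By induction, the boundary piece
\[
Y=\Op_0(\lambda_1,\lambda_2,\nu^\vee)\times\Op_0(\nu,\lambda_3,\dots,\lambda_r,J)
\]
is irreducible and generically \'etale. So it lies in only one component.

Let $Z$ be any component. Apply Lemma \ref{down} to the boundary divisor that separates $\lambda_1,\lambda_2,J$ from the other points. By Proposition \ref{pants}, $Z$ contains $\Op_0(\lambda_1,\lambda_2,\kappa,J)\times Z'$ for some $\kappa$ and some component $Z'$ of $\Op_0(\kappa^\vee,\lambda_3,\dots,\lambda_r)$. The first factor contains $\Op_0(\lambda_1,\lambda_2,\nu^\vee)\times\Op_0(\nu,\kappa,J)$, which is nonempty. So $Z$ meets $Y$. Now $Y$ is open and closed in the pull-back by a clutching morphism, so Lemma \ref{down} gives $Y\subseteq Z$. Thus $Z$ is unique.

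We next use induction on $g$, with radii of the form $(\vec\lambda,J,J)$. For $g\ge1$, the pieces $Y_\mu=\Op_{g-1}(\mu,\mu^\vee,\vec\lambda,J,J)$ are irreducible and generically \'etale. By Lemma \ref{down}, any component $Z$ contains the image of some $Y_\mu$.

Take a curve with components of genus $0$ and $g-1$ that meet in two nodes, each component carrying one copy of $J$. It has a dormant oper with radius $\mu$ at one node and radius $\one$ at the other. This point lies in the images of both $Y_\mu$ and $Y_\one$. By Lemma \ref{down} again, $Z$ contains the image of $Y_\one$, so $Z$ is unique.
\end{proof}

\subsection{}
Let $g\ge mN_0$, and let $\vec\lambda$ be arbitrary. Consider irreducible curves with $mN_0$ nodes, and opers having radii $(\square_j,\square_j^\vee)$ at $N_0$ of these nodes for each $j$. By Theorem \ref{irred}, this boundary piece is irreducible and generically \'etale. We call the unique component $\mfP$ of $\Op_g(\vec\lambda)$ containing it the \emph{principal component}. It is generically \'etale.

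\begin{thm}\label{principal}
There are constants $C$ and $\theta<1$, depending only on $p$ and $\bn$, such that
\[
\deg\mfP\ge(1-C\theta^g)\deg\Op_g(\vec\lambda).
\]
\end{thm}

\begin{proof}
Enlarging $C$, we may assume $g\ge g_1$. Over a general $g$-nodal rational curve, the fiber is the disjoint union of fibers of the stacks
\[
Y_{\vec\mu}=\Op_0(\vec\lambda,\mu_1,\mu_1^\vee,\dots,\mu_g,\mu_g^\vee).
\]
Call $\vec\mu$ \emph{typical} if each $\square_j$ occurs at least $N_0$ times in it. Then $Y_{\vec\mu}$ maps into the boundary piece that defines $\mfP$. It is also generically \'etale, by Theorem \ref{irred}. Hence $\deg\mfP$ is at least the sum of $\deg Y_{\vec\mu}$ over typical $\vec\mu$.

By Proposition \ref{degree}, the sum over the other $\vec\mu$ is at most $\pi_g\,\Delta^g\prod_id(\lambda_i)$. Here $\pi_g$ is the probability that $\vec\mu$ is not typical, when the $\mu_i$ are drawn independently with probabilities $d(\mu)^2/\Delta$. Each $\square_j$ has probability at least $1/\Delta$, so $\pi_g=O(g^{N_0}(1-1/\Delta)^g)$. The lower bound in Proposition \ref{degree} finishes the proof.
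\end{proof}

\section{Monodromy in the presence of simple points}

In this section we prove Theorem \ref{B} (ii). Let $\Omega$ be the set of sheets of $\Op=\Op_g(\vec\lambda,\square^N)$, and $\Gamma$ its monodromy group.

\subsection{}
Put $\ell=2N_0p^2+N_0$.

\begin{prop}\label{primitive}
If $N\ge2(\ell+N_0)$, then $\Gamma$ is primitive.
\end{prop}

\begin{proof}
The group is transitive by Theorem \ref{irred}. Let $\sim$ be an invariant equivalence relation other than equality, and let $\mfR$ be as in \S\ref{spec}. We show that $\sim$ has only one class.

\smallskip
\emph{Step 1: two related opers have different radii at some node.}
Take a standard curve with $\ell+N_0$ simple points at each end of the row. Let $u_0$ be the point given by Lemma \ref{standard}. A nondiagonal component of $\mfR$ surjects onto the irreducible stack $\Op$, so it contains a point $(u_0,u_0')$. The \'etale point $(u_0,u_0)$ lies only on the diagonal. Thus $u_0'\ne u_0$, and their radii differ at some node $e$.

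Smooth all the other nodes. The normalization of the resulting curve has a component with at least $\ell+N_0$ simple points. Any other component either has at least $N_0$ simple points, or is rational and carries only simple marked points. Move $\ell$ simple points from the first component onto a chain inserted at $e$, and let $s$ be a general curve of this shape.

By Theorem \ref{irred} and Proposition \ref{exchange}, $\Op$ is \'etale over $s$. By Lemma \ref{down}, the fiber over $s$ contains two equivalent points with different radii at $e$.

\smallskip
\emph{Step 2: the path on the chain can be changed freely.}
The two points have different paths on the chain. The paths are not dual, since $n\ne p-n$. Apply Lemma \ref{separate} and Proposition \ref{exchange}. We get equivalent points $u,u'$ and an exchange $\sigma$ with $\sigma u'=u'$ and $\sigma u\ne u$. Then $u\sim\sigma u$.

Write $u=(z,T)$, where $T\in\Path_\ell(\mu,\nu)$ and $z$ is the oper off the chain. By Lemma \ref{spread}, the set $\{z\}\times\Path_\ell(\mu,\nu)$ lies in one class. Now let the chain vary in $\Mb_{0,\ell+2}$, and put $Y=\Op_0(\mu,\square^\ell,\nu^\vee)$. Every component of the fiber square of $Y$ has an \'etale point over the chain. By Lemma \ref{down},
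\begin{equation}\label{square}
\{(z,z)\}\times\big(Y\times_{\Mb_{0,\ell+2}}Y\big)\ \text{ maps into }\ \mfR.
\end{equation}

\smallskip
\emph{Step 3: conclusion.}
Among these $\ell$ simple points, choose $2N_0$ disjoint sets of $p^2$ points. Put each set on a totally degenerate tail in the shape of a row. Let $\Sigma\to\Mb_{g,r+N}$ be the clutching morphism that attaches these tails to a variable curve.

Then $\Op_\Sigma=\coprod_a\Op(a)$, where $a$ runs over the dormant opers on the union of the tails. By \eqref{nonempty}, every list of radii at the $2N_0$ attaching points occurs. Each $\Op(a)$ is irreducible and generically \'etale. So $\Omega=\coprod_a\Omega(a)$ is the decomposition into $\Gamma_\Sigma$-orbits.

The curves underlying $Y$ have $N_0$ simple points left over. By Lemma \ref{standard}, any two $a,a'$ therefore extend to a point of the fiber square of $Y$. By \eqref{square} and Lemma \ref{down}, some element of $\Omega(a)$ is equivalent to some element of $\Omega(a')$.

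Choose $a$ and $a'$ imposing the radii $(\square^{N_0},\one^{N_0})$ and $(\one^{N_0},\square^{N_0})$. Theorem \ref{irred} in rank $(n,n)$ shows that $\Op(a)\times_\Sigma\Op(a')$ is irreducible. So every element of $\Omega(a)$ is equivalent to every element of $\Omega(a')$, and $\Omega(a)$ lies in one class. This class is stable under $\Gamma_\Sigma$ and meets every $\Gamma_\Sigma$-orbit. Hence it is all of $\Omega$.
\end{proof}

\subsection{}\label{groups}
We recall two classical criteria. A primitive group on a finite set $\Omega$ contains $\Alt(\Omega)$ in each of the following cases.
\begin{itemize}
\item[(G1)] It has a subgroup that is transitive on a subset $\Omega'$ with $1<|\Omega'|<|\Omega|/2$ and fixes all other points (Marggraf; cf.\ \cite[\S7.4]{DM}).
\item[(G2)] Its order is at least $4^{|\Omega|}$ (Praeger--Saxl \cite{PS}).
\end{itemize}

\begin{thm}\label{alt}
There is a constant $N_*$, depending only on $p$, such that $\Gamma\supseteq\Alt(\Omega)$ and $|\Omega|>6$ whenever $N\ge N_*$.
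\end{thm}

\begin{proof}
There are exactly two steps from $\square^\vee=[\{0,2,\dots,n\}]$. They lead to $\one$ and to a radius $\alpha\ne\one$, and $d(\alpha)=d(\square)^2-1$. Fix $q$ with $(1-d(\square)^{-2})^q<\epsilon/2$, where $\epsilon$ is as in Proposition \ref{degree}. We take $N$ large in terms of $p$.

Suppose first that $\vec\lambda$ contains $q$ copies of $\square^\vee$. Let $\Sigma$ be the stratum on which each of them lies, together with one simple point, on a three-pointed tail. Then
\[
\Omega=\coprod_{\vec\kappa\in\{\one,\alpha\}^q}\Omega(\vec\kappa).
\]
Put $\Omega'=\Omega(\alpha,\dots,\alpha)$. By Proposition \ref{degree}, $|\Omega'|<|\Omega|/2$. By Proposition \ref{primitive}, $\Gamma_\Sigma$ is primitive on $\Omega'$. Let $K_i\lhd\Gamma_\Sigma$ be the kernel of the action on the union of the $\Omega(\vec\kappa)$ with $\kappa_i=\one$.

Insert a chain of length $2$ starting at the $i$-th tail. There is only one step from $\one$, so every exchange on this chain lies in $K_i$. There are at least two steps from $\alpha$, so some exchange is nontrivial on $\Omega'$. That exchange also has a fixed point in $\Omega'$. Indeed, since $p$ is odd, a subset of $\F_p$ or its complement contains two consecutive elements, and this gives a path with $c_1=\pm1$. Here we use that every path on the chain extends to the whole curve, by Lemma \ref{standard}. Thus the image of $K_i$ on $\Omega'$ is neither trivial nor regular.

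In a primitive group, two nontrivial normal subgroups that commute are both transitive, hence both regular. It follows inductively that the iterated commutator $[K_q,[\dots,[K_2,K_1]\dots]]$ is nontrivial on $\Omega'$. Being normal, it is transitive there. It lies in $\bigcap_iK_i$, so it fixes $\Omega\setminus\Omega'$ pointwise. By (G1), $\Gamma\supseteq\Alt(\Omega)$.

For general $\vec\lambda$, put $q$ sets of $p^2$ simple points on tails, as in Step 3 above. Choose an oper $a$ on the tails that imposes the radius $\square^\vee$ at each attaching point. By the first case, a subgroup of $\Gamma$ induces $\Alt(\Omega(a))$ on $\Omega(a)$. By Proposition \ref{degree}, the ratio $|\Omega(a)|/|\Omega|$ is bounded below in terms of $p$, and $|\Omega|\ge\epsilon\,d(\square)^N$. For large $N$ we get $|\Gamma|\ge|\Omega(a)|!/2\ge4^{|\Omega|}$, and (G2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (ii)]
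Let $G$ be the monodromy group of the disjoint union. By Theorem \ref{alt}, $[G,G]$ is a subdirect product of the alternating groups. Suppose that it is not the full product. These groups are simple and nonabelian, so by Goursat's lemma the image of $[G,G]$ in some product of two of them is the graph of an isomorphism.

The degrees exceed $6$, so this isomorphism is induced by a unique bijection $\phi$ between the two sets of sheets. Since $G$ normalizes the graph, $\phi$ is $G$-equivariant.

Choose any marked point. Take a general curve with a chain of length $4p^2$ starting at that point. Both covers are \'etale over this curve, and $\phi$ commutes with the exchanges. By Lemma \ref{separate}, the paths of $u$ and $\phi(u)$ are equal or dual. Both ranks are less than $p/2$, so the paths are equal. Thus the two summands have the same rank, and the same radius at every marked point. This is a contradiction.
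\end{proof}

\section{Monodromy on unpointed curves}

In this last section we complete the proof of Theorem \ref{A}. Suppose that $3\le n\le p-3$.

\subsection{}
Let $\mfP_{n,g}$ be the principal component of $\Op_{n,g}$. Let $\Omega$ be its set of sheets, and $\Gamma$ its monodromy group.

For $N_*\le K<g$, let $\Sigma=\Mb_{g-K,2K}\to\Mb_{g,0}$ be the morphism creating $K$ nodes. By specialization, each sheet acquires a \emph{type} in $\Lambda_n^K$, namely its radii on the first branches of the nodes. Let $A_K$ be the set of sheets of $\Op_{n,g}$ of type $(\square,\dots,\square)$.

By Theorem \ref{irred}, $A_K$ is contained in $\Omega$, and it is identified with the set of sheets of $\Op_{g-K}((\square,\square^\vee)^K)$. By Theorem \ref{alt}, $\Gamma_\Sigma$ induces at least $\Alt(A_K)$ on it. By Proposition \ref{degree},
\begin{equation}\label{AK}
\epsilon\,d(\square)^{2K}\Delta^{g-K}\le|A_K|\le d(\square)^{2K}\Delta^{g-K},\qquad|\Omega|\le\Delta^g.
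\end{equation}
The same holds for the set $A_K^\vee$ of sheets of type $(\square^\vee,\dots,\square^\vee)$, which is disjoint from $A_K$.

\begin{prop}\label{blocks}
Let $g$ be large in terms of $p$. If a $\Gamma$-invariant equivalence relation on $\Omega$ has more than one class, then its classes have at most two elements.
\end{prop}

\begin{proof}
Let $b$ be the size of the classes.

\smallskip
\emph{Step 1: $b$ is bounded in terms of $p$.}
By Theorem \ref{principal} in ranks $n$ and $(n,n)$, one $\Gamma$-orbit contains a proportion $1-o(1)$ of $\Omega\times\Omega$ as $g\to\infty$. The relation contains a proportion $b/|\Omega|\le1/2$. So it misses this orbit, and $b=o(|\Omega|)$.

By \eqref{AK}, for fixed $K$ and large $g$, the set $A_K$ is not contained in a class. Since $\Gamma_\Sigma$ is primitive on $A_K$, each class meets $A_K$ at most once. The same holds for $A_K^\vee$. Taking $K=N_*$ gives
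\[
b\le|\Omega|/|A_{N_*}|\le b_0:=\Delta^{N_*}/\epsilon.
\]

Now fix $K>\max(b_0,N_*)$ so large that, for every $\mu$ with $d(\mu)\ne d(\square)$,
\begin{equation}\label{gap}
\big(d(\mu)/d(\square)\big)^{2K}\notin[\epsilon,\,2b_0/\epsilon].
\end{equation}
Let $g$ be large in terms of $K$. Take $u\in A_K$ and $u'\sim u$.

\smallskip
\emph{Step 2: the type of $u'$ is constant.}
Let $\Xi$ be the set of types of the sheets that are equivalent to an element of $A_K$. The group $\Gamma_\Sigma$ preserves types and is transitive on $A_K$, so $|\Xi|\le b$.

By Lemma \ref{down}, $\Xi$ is also the set of $\vec\mu$ such that $\mfR_\Sigma$ meets the piece with types $(\square,\dots,\square)$ and $\vec\mu$. The morphism $\Sigma\to\Mb_{g,0}$ is invariant under permutations of the nodes. Hence $\Xi$ is stable under $\mathfrak S_K$. A nonconstant type has at least $K>b$ permutations. So $u'$ has type $(\mu,\dots,\mu)$ for some $\mu$.

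\smallskip
\emph{Step 3: $\mu$ is $\square$ or $\square^\vee$.}
Let $O$ be the $\Gamma_\Sigma$-orbit of $u'$. It meets exactly the classes that meet $A_K$, so
\[
|A_K|\le|O|\le b_0|A_K|.
\]
The orbit specializes onto the sheets of one irreducible component $Y$ of $\Op_{g-K}((\mu,\mu^\vee)^K)$. By \S\ref{spec}, $|O|$ is at most the degree of $Y$, counted with multiplicity.

By Theorem \ref{principal}, the nonprincipal components have total degree $o(\Delta^g)$. This is less than $|A_K|$ for large $g$. So $Y$ is the principal component. It is generically \'etale, and hence
\[
\tfrac12\epsilon\,d(\mu)^{2K}\Delta^{g-K}\le|O|=\deg Y\le d(\mu)^{2K}\Delta^{g-K}.
\]
Comparing with \eqref{AK} and \eqref{gap}, we get $d(\mu)=d(\square)$. By Lemma \ref{qdim} (i), $\mu$ is $\square$ or $\square^\vee$.

Thus the class of $u$ lies in $A_K\cup A_K^\vee$. It meets each of the two sets at most once, so $b\le2$.
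\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{A}]
(i) On a totally degenerate curve, consider the oper with radius $\one$ at every node. By Proposition \ref{three} (i), it is unique and it is an \'etale point. It is fixed by $u\mapsto u^\vee$. So the involution is the identity on the component through it.

On the other hand, a $g$-nodal rational curve carries a dormant oper with radii $(\square,\square^\vee)$ at one node and $\one$ at the others, again by Proposition \ref{three} (i). This oper is not fixed, because $\square\ne\square^\vee$. So it lies on another component.

(ii) This is Theorem \ref{principal}.

(iii) The involution interchanges $A_K$ and $A_K^\vee$. So it preserves $\Omega$ and is nontrivial on it. It commutes with the transitive group $\Gamma$, so it has no fixed point. Thus $\Gamma\subseteq W_M$, where $|\Omega|=2M$.

By Proposition \ref{blocks}, $\Gamma$ is primitive on the $M$ pairs $\{u,u^\vee\}$. The set $A_{N_*}$ injects into the set of pairs, so the image of $\Gamma$ in $\mathfrak S_M$ has order at least $|A_{N_*}|!/2$. By \eqref{AK} and (G2), this image contains $\Alt_M$ for large $g$.

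The kernel $V\subseteq(\Z/2)^M$ is stable under $\Alt_M$. So either it contains all vectors of even weight, or it consists of constant vectors. In the first case $\Gamma\supseteq W_M'$.

In the second case, the last term $\Gamma^\infty$ of the derived series of $\Gamma$ is $\Alt_M$ or its Schur double cover. The orbits of $\Gamma^\infty$ form an invariant partition with classes of size at least $M$. By Proposition \ref{blocks}, $\Gamma^\infty$ is transitive on $\Omega$. So the stabilizer of a pair in $\Gamma^\infty$ has a subgroup of index $2$. But this stabilizer is $\Alt_{M-1}$ or its Schur double cover, and both are perfect. Hence the second case does not occur.

(iv) By (ii), Proposition \ref{degree} and Lemma \ref{qdim} (ii), the numbers $M_n$ for $3\le n<p/2$ are distinct when $g$ is large. Each $W'_{M_n}$ is perfect, and its only simple quotient is $\Alt_{M_n}$. By (iii), the commutator subgroup of the joint monodromy group is a subdirect product of the groups $W'_{M_n}$. These groups have no simple quotient in common, so Goursat's lemma shows that it is the full product.
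\end{proof}

\end{document}
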